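\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}
\allowdisplaybreaks[1]

\title[Blow-up at every energy level with $p$-Laplacian damping]
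{Blow-Up at Every Energy Level and the Exact Blow-Up Rate for Wave Equations with $p$-Laplacian Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B44; Secondary 35L72, 35B40, 35B45.}
\keywords{nonlinear strong damping; $p$-Laplacian; high-energy blow-up; blow-up rate; Lipschitz truncation}

\begin{document}
\begin{abstract}
We study $u_{tt}-\Delta u-\Delta_pu_t=|u|^{r-1}u$ in a bounded three-dimensional domain, for $2<p<r+1\leq6$ and data in $H_0^1\times L^2$. Liao and Zhang proved blow-up in the unstable set below the depth of the potential well, and at higher energies under a lower bound on a displacement--velocity pairing. We prove blow-up whenever $E(0)<c\|\nabla u_0\|_2^2$, with no ceiling on the energy and no condition on the pairing. For $r<5$ the quadratic order is optimal. We also obtain a necessary and sufficient condition: a solution blows up if and only if its energy becomes negative. Every other solution is bounded, and approaches the stationary set if $r<5$. If $(3-p)(r+1)\leq2$, every solution that blows up does so at the exact rate $(\Tmax-t)^{-(p-1)/(r+1-p)}$, with limit profiles that solve a $p$-Laplacian Lane--Emden equation. Outside this range no solution behaves in this way. The a priori bound for global solutions also holds in every dimension and for sources beyond the Sobolev exponent of $H_0^1$.
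\end{abstract}
\maketitle

\section{Introduction}

This paper concerns blow-up for the Dirichlet problem
\begin{equation}\label{eq:P}
\begin{cases}
u_{tt}-\Delta u-\Delta_pu_t=f(u),&x\in\Omega,\quad t>0,\\
u=0,&x\in\partial\Omega,\quad t>0,\\
u(0)=u_0,\quad u_t(0)=u_1,&x\in\Omega,
\end{cases}
\end{equation}
with $\Delta_pw=\operatorname{div}(|\nabla w|^{p-2}\nabla w)$ and $f(u)=|u|^{r-1}u$. We write $q=r+1$ throughout. Our main setting is
\begin{equation}\label{eq:H}
\begin{gathered}
\Omega\subset\mathbb R^3\text{ is a bounded $C^2$ domain},\qquad 2<p<q\leq6,\\
(u_0,u_1)\in H_0^1(\Omega)\times L^2(\Omega).
\end{gathered}
\end{equation}

When the damping is linear or absent, the classical tools for blow-up are the concavity method of Levine \cite{Levine} and the potential well of Payne and Sattinger \cite{PS}. They settle the question for energies below the depth $d$ of the well; see \cite{Kaabi} for recent lifespan estimates with structural damping. Above $d$, a basic question is whether global solutions are bounded. Under various growth restrictions, this was proved by Cazenave \cite{Cazenave} without damping, by Gazzola and Squassina \cite{GS} with linear strong and weak damping, and by Perrin \cite{Perrin} with a variable friction coefficient. Gazzola and Squassina also constructed blow-up solutions of arbitrarily large energy. These arguments test the equation with $u$, which turns a linear damping term into a time derivative.

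For problem \eqref{eq:P}, Rammaha and Wilstein \cite{RW} proved local well-posedness, and global existence when $q\leq p$. Rammaha, Toundykov, and Wilstein \cite{RTW} treated the stable part of the well. The work closest to ours is that of Liao and Zhang \cite{LZ}. Under \eqref{eq:H}, they proved blow-up in the unstable part of the well. Their hypothesis is equivalent to
\begin{equation}\label{eq:LZ}
E(0)<\min\Bigl\{d,\ \frac{q-2}{2q}\|\nabla u_0\|_2^2\Bigr\}.
\end{equation}
At higher energies they require $(v_0,u_1)_{L^2}$ to be positive and large, where $v_0$ is a smooth approximation of $u_0$. Their multiplier is the shifted displacement $u-u_0+v_0$, which we also use.

We remove the ceiling $d$ from \eqref{eq:LZ}, with a smaller constant in front of $\|\nabla u_0\|_2^2$. There are two obstacles.
\begin{enumerate}
\item Above $d$, the potential well no longer keeps $\|\nabla u(t)\|_2$ large. One has to show that this norm cannot fall substantially unless a comparable amount of energy is dissipated.
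\item No single time scale suffices for this. Formally, a part of $u_0$ whose gradient has size $\Lambda$ relaxes in time $\Lambda^{(p-2)/(p-1)}$, and a function in $H_0^1(\Omega)$ may spread its energy over arbitrarily many such scales.
\end{enumerate}

The proof has three parts.
\begin{enumerate}
\item We derive a monotonicity formula with weights that are powers of $T-t$. It bounds the dissipation of any long-lived solution.
\item We use the monotonicity of $f$ to control the large increments of $u$ between consecutive dyadic times. Adding up only these increments produces a state $W$ whose distance from $u_0$ is controlled by the dissipation.
\item We split a test function by Lipschitz truncation \cite{AF,DMS}, and insert each piece into the equation at its own time scale. This shows that $W$ is almost stationary, with an error that does not depend on the number of scales.
\end{enumerate}

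These estimates give a blow-up criterion at every energy, a lifespan bound, and a characterization of blow-up. For a critical choice of the weight, the monotonicity formula also determines the blow-up rate. There we use similarity variables and a Lyapunov functional, following the strategy of Giga and Kohn \cite{GK} for the heat equation and of Antonini, Merle, and Zaag \cite{AM,MZ} for the undamped wave equation.

Section~\ref{sec2} fixes the framework and states the results. Section~\ref{sec3} proves the theorems. The appendix contains the decomposition of test functions and shows that the constant in \eqref{eq:LZ} must be lowered once $d$ is removed.

\section{Preliminaries and main results}\label{sec2}

\subsection{Weak solutions and the energy identity}

The $L^\ell(\Omega)$ norm is $\|\cdot\|_\ell$, the $L^2$ product is $(\cdot,\cdot)$, and $\langle\cdot,\cdot\rangle$ denotes duality. Let $p'=p/(p-1)$, let $V=H_0^1(\Omega)\cap L^q(\Omega)$, and let $X=W_0^{1,p}(\Omega)$ with norm $\|\nabla\cdot\|_p$. Put $\cA=-\Delta_p:X\to X^*$ and
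\[
J(w)=\tfrac12\|\nabla w\|_2^2-\tfrac1q\|w\|_q^q,\qquad
Q(w)=\|\nabla w\|_2^2+\|w\|_q^q,\qquad w\in V.
\]
Unless stated otherwise, positive constants $c,C$ depend only on $p,q,\Omega$ and on any parameters shown as subscripts. By Young's inequality,
\begin{equation}\label{eq:young}
|\langle J'(w),\eta\rangle|\leq\eps Q(w)+C_\eps Q(\eta),\qquad w,\eta\in V,\quad\eps>0.
\end{equation}
Most of our estimates need only the following consequence of \eqref{eq:H}.

\begin{assumption}[General framework]\label{ass}
The set $\Omega\subset\mathbb R^n$ is a bounded Lipschitz domain, $2<p<q<\infty$, $X\hookrightarrow L^q(\Omega)$, and $(u_0,u_1)\in V\times L^2(\Omega)$.
\end{assumption}

Under this assumption $X$ is a dense subspace of $V$.

\begin{definition}[Weak solution]
A weak solution on $[0,T]$ is a function $u\in C([0,T];V)$, with $u_t\in C([0,T];L^2(\Omega))\cap L^p(0,T;X)$, that takes the initial data and satisfies
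\[
u_{tt}+\cA u_t+J'(u)=0\quad\text{in }L^{p'}(0,T;X^*).
\]
It is global if it is a weak solution on $[0,T]$ for every $T>0$.
\end{definition}

By the product rule in the triple $X\subset L^2\subset X^*$ \cite[Proposition~3.2]{RW}, the function $(u_t,\psi)$ is absolutely continuous for every $\psi\in H^1(0,T;L^2(\Omega))\cap L^p(0,T;X)$, and
\begin{equation}\label{eq:test}
\frac{\mathrm d}{\mathrm dt}(u_t,\psi)=(u_t,\psi_t)-\langle\cA u_t,\psi\rangle-\langle J'(u),\psi\rangle .
\end{equation}
Thus, under \eqref{eq:H}, the definition agrees with that of \cite{LZ,RW}. Since $u-u_0\in W^{1,p}(0,T;X)$, the same rule gives the energy identity
\begin{equation}\label{eq:energy}
E(t):=\tfrac12\|u_t(t)\|_2^2+J(u(t))=E(0)-D(t),\qquad
D(t):=\int_0^t\|\nabla u_t(t')\|_p^p\dd t'.
\end{equation}
H\"older's inequality gives
\begin{equation}\label{eq:move}
\|\nabla(u(t)-u(t'))\|_p^p\leq|t-t'|^{p-1}\,|D(t)-D(t')|.
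\end{equation}
We also write $\mathcal E(t)=\frac12\|u_t(t)\|_2^2+\frac12\|\nabla u(t)\|_2^2$.

\subsection{Continuation and the potential well}

Assume \eqref{eq:H}, and put
\begin{equation}\label{eq:I}
I(w)=\langle J'(w),w\rangle=qJ(w)-\frac{q-2}2\|\nabla w\|_2^2 .
\end{equation}
The Nehari manifold is $\mathcal N=\{w\in H_0^1(\Omega)\setminus\{0\}:I(w)=0\}$, and $d=\inf_{\mathcal N}J>0$. The stable and unstable sets are
\[
\mathscr W_1=\{J<d,\ I>0\}\cup\{0\},\qquad \mathscr W_2=\{J<d,\ I<0\}.
\]

\begin{theorem}[Known results]\label{thm:known}
Assume \eqref{eq:H}.
\begin{enumerate}
\item Problem \eqref{eq:P} has a unique maximal weak solution, defined on $[0,\Tmax)$. If $\Tmax<\infty$, then $\limsup_{t\uparrow\Tmax}\mathcal E(t)=\infty$ \textup{(\cite{RW}, \cite[Corollary~2.4]{LZ})}.
\item If $E(0)<d$ and $u_0\in\mathscr W_1$, then $\Tmax=\infty$ \textup{(\cite{RTW})}.
\item If $E(0)<d$ and $u_0\in\mathscr W_2$, then $\Tmax<\infty$ \textup{(\cite[Theorem~2.6]{LZ})}.
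\end{enumerate}
\end{theorem}

By \eqref{eq:I}, condition \eqref{eq:LZ} implies the hypothesis of (iii). Conversely, if $u_0\in\mathscr W_2$, then $\tau u_0\in\mathcal N$ for some $\tau\in(0,1)$, so $d\leq J(\tau u_0)<\frac{q-2}{2q}\|\nabla u_0\|_2^2$. The two conditions are therefore equivalent.

\subsection{Main results}

Set
\[
\sigma=\min\Bigl\{2,\ p-1+\frac2q\Bigr\},\qquad \alpha=\frac{p-1}{q-p}.
\]
Note that $\sigma=2$ exactly when $(3-p)q\leq2$. Under \eqref{eq:H}, this holds for every $p\geq8/3$.

\begin{theorem}[Blow-up at every energy level]\label{thm:criterion}
Assume \eqref{eq:H}. There is $c_*=c_*(p,q,\Omega)>0$ such that $\Tmax<\infty$ whenever
\begin{equation}\label{eq:crit}
E(0)<c_*\|\nabla u_0\|_2^2\qquad\text{or}\qquad
E(0)<c_*\min\{\|u_1\|_2^2,\|u_1\|_2^\sigma\}.
\end{equation}
If $d\leq E(0)<c_*\|\nabla u_0\|_2^2$, and $v_0\in X$ satisfies $Q(u_0-v_0)\leq c_*\|\nabla u_0\|_2^2$, then
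\begin{equation}\label{eq:life}
\Tmax\leq C\max\biggl\{1,\ \Bigl(\frac{\|\nabla v_0\|_p^p}{\|\nabla u_0\|_2^2}\Bigr)^{1/(p-1)}\biggr\}.
\end{equation}
\end{theorem}

In particular, on each energy level, all data outside a bounded subset of $H_0^1(\Omega)\times L^2(\Omega)$ blow up, whatever the sign of $(u_0,u_1)$.

For $q<6$ there are stationary solutions of arbitrarily large energy \cite{AR}. By \eqref{eq:I}, they satisfy $E(0)=\frac{q-2}{2q}\|\nabla u_0\|_2^2$. Hence $\|\nabla u_0\|_2^2$ in \eqref{eq:crit} cannot be replaced by any faster growing function of $\|\nabla u_0\|_2$. One might still hope to keep the constant of \eqref{eq:LZ}. This fails immediately above $d$.

\begin{proposition}[The constant must be lowered]\label{prop:counter}
Let $\Omega,p,q$ be as in \eqref{eq:H}, with $q<6$. For every $E_*>d$ there is a global solution with
\[
d<E(0)<\min\Bigl\{E_*,\ \frac{q-2}{2q}\|\nabla u_0\|_2^2\Bigr\}.
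\]
\end{proposition}

\begin{theorem}[Characterization of blow-up]\label{thm:iff}
Under \eqref{eq:H}, the following are equivalent:
\begin{enumerate}
\item $\Tmax<\infty$;
\item $E(t_0)<0$ for some $t_0\in[0,\Tmax)$;
\item $E(t_0)<d$ and $u(t_0)\in\mathscr W_2$ for some $t_0\in[0,\Tmax)$;
\item $\mathcal E$ is unbounded on $[0,\Tmax)$.
\end{enumerate}
If they hold, then $E(t)\to-\infty$ and $\|\nabla u(t)\|_2\to\infty$ as $t\uparrow\Tmax$. If they fail, then
\begin{equation}\label{eq:PS}
\|u_t(t)\|_2+\|\Delta u(t)+f(u(t))\|_{H^{-1}}\to0\quad\text{as }t\to\infty.
\end{equation}
In the latter case, if $q<6$, the $H_0^1$ distance from $u(t)$ to the set of stationary solutions with energy $\lim_{t\to\infty}E(t)$ tends to zero.
\end{theorem}

\begin{theorem}[Blow-up rate and profiles]\label{thm:rate}
Assume \eqref{eq:H} and $T:=\Tmax<\infty$. Put $w=(T-t)^\alpha(u(t)-u_0)$.
\begin{enumerate}
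\item Let $(3-p)q\leq2$. Set $b=0$ if this inequality is strict, and $b=\alpha(\alpha+1)$ otherwise. Then the orbit of $w$ is relatively compact in $X$, and each limit point as $t\uparrow T$ is a nonzero solution $\phi\in X$ of
\begin{equation}\label{eq:profile}
-\alpha^{p-1}\Delta_p\phi+b\phi=|\phi|^{r-1}\phi .
\end{equation}
Moreover, $(T-t)^\alpha\|\nabla u(t)\|_2$ and $(T-t)^{\alpha q}|E(t)|$ stay between two positive constants, depending on $u$, for $t$ near $T$.
\item Let $(3-p)q>2$. Then $\|\nabla w\|_p$ and $(T-t)^{\alpha q}|E(t)|$ are both unbounded as $t\uparrow T$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:criterion} and \ref{thm:iff} rest on an estimate that uses neither uniqueness nor the embedding $H_0^1\hookrightarrow L^q$.

\begin{theorem}[All dimensions and supercritical sources]\label{thm:general}
Under Assumption~\ref{ass}, every global weak solution satisfies
\begin{equation}\label{eq:bound}
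E(t)\geq0,\qquad \|\nabla u(t)\|_2^2+\|u_t(t)\|_2^\sigma\leq C(1+E(t)),\qquad t\geq0 .
\end{equation}
Hence initial data that violate either inequality admit no global weak solution.
\end{theorem}

For $n=3$ this covers $p<q\leq3p/(3-p)$ if $p<3$, and every $q>p$ if $p\geq3$.

\begin{remark}[Scope]
We do not determine the best value of $c_*$, the optimality of $\sigma$, or the exact rate when $(3-p)q>2$. The pairing criterion \cite[Theorem~2.8]{LZ} is a different sufficient condition, and we do not claim that it implies \eqref{eq:crit} at $t=0$.
\end{remark}

\section{Proofs of the main results}\label{sec3}

In the next five lemmas, Assumption~\ref{ass} holds and $u$ is a weak solution on $[0,T]$. Given $v_0\in X$, we follow \cite{LZ} in setting
\[
\eta=u_0-v_0,\qquad v=u-\eta\in W^{1,p}(0,T;X),\qquad Y=(v,u_t).
\]
We measure the quality of the approximation by
\[
\cK(T)=Q(\eta)+T^{1-p}\|\nabla v_0\|_p^p .
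\]

\begin{lemma}[Monotonicity formula]\label{lem:mono}
Let $\lambda\in(p,q]$, $a=\frac{p-1}{\lambda-p}$, $m=a\lambda=ap+p-1$, and $s=T-t$. The function
\[
G=s^mE+\frac{a^{p-1}}p\,s^{ap}\|\nabla v\|_p^p-as^{m-1}Y
\]
is absolutely continuous on $[0,T]$, vanishes at $T$, and satisfies
\begin{equation}\label{eq:mono}
G'=-s^m\mathcal M-as^{m-1}\mathcal P+a(m-1)s^{m-2}Y,
\end{equation}
where
\begin{align*}
\mathcal M&=\langle\cA u_t-\cA(av/s),\,u_t-av/s\rangle\geq c\|\nabla(u_t-av/s)\|_p^p,\\
\mathcal P&=\frac{\lambda+2}2\|u_t\|_2^2+\frac{\lambda-2}2\|\nabla u\|_2^2
+\Bigl(1-\frac\lambda q\Bigr)\|u\|_q^q+\langle J'(u),\eta\rangle .
\end{align*}
If $\lambda<q$, then
\begin{equation}\label{eq:mono2}
G'+c_\lambda s^{m-1}\|u\|_q^q\leq C_\lambda s^{m-1}\bigl(Q(\eta)+s^{-2q/(q-2)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions hold because $m>1$. Put $y=av/s$. By \eqref{eq:energy}, the relation $m=ap+p-1$, and \eqref{eq:test} with $\psi=v$, the derivatives of the three terms of $G$ are
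\begin{gather*}
-a\lambda s^{m-1}E-s^m\langle\cA u_t,u_t\rangle,\qquad
s^m\langle\cA y,u_t-y\rangle,\\
a(m-1)s^{m-2}Y+s^m\langle\cA u_t,y\rangle-as^{m-1}\bigl(\|u_t\|_2^2-\langle J'(u),u-\eta\rangle\bigr).
\end{gather*}
Their sum is \eqref{eq:mono}. The lower bound on $\mathcal M$ is the standard monotonicity inequality for $p\geq2$. For every $\eps>0$,
\[
(m-1)s^{-1}|Y|\leq\|u_t\|_2^2+C_\lambda s^{-2}\|v\|_q^2
\leq\|u_t\|_2^2+\eps\|u\|_q^q+Q(\eta)+C_{\lambda,\eps}s^{-2q/(q-2)}.
\]
If $\lambda<q$, this and \eqref{eq:young} with small $\eps$ give \eqref{eq:mono2}.
\end{proof}

\begin{lemma}[Dissipation of a long-lived solution]\label{lem:diss}
There is $\theta=\theta(p,q,\Omega)\in(0,1/4)$ such that
\[
D(\theta T)\leq4E(0)+C\bigl(\cK(T)+T^{-2q/(q-2)}+T^{-2/(p-2)}\bigr).
\]
\end{lemma}

\begin{proof}
Fix $\lambda\in(p,q)$ so close to $p$ that $m>2q/(q-2)$. Integrate \eqref{eq:mono2} over $(t,T)$ and divide by $(T-t)^m$. For $t\leq T/2$ this gives
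\begin{equation}\label{eq:diss1}
D(t)\leq E(0)+C\bigl(T^{1-p}\|\nabla v(t)\|_p^p+Q(\eta)+T^{-2q/(q-2)}\bigr)-\frac{aY(t)}{T-t}.
\end{equation}
For $t\leq2\theta T$, \eqref{eq:move} yields $T^{1-p}\|\nabla v(t)\|_p^p\leq C(\cK(T)+\theta^{p-1}D(t))$. Fix $\theta$ so that the resulting multiple of $D(t)$ on the right of \eqref{eq:diss1} is at most $D(t)/2$.

Since $2Y=(\|v\|_2^2)'$, there is $t\in[\theta T,2\theta T]$ with $-Y(t)\leq\|v(\theta T)\|_2^2/(2\theta T)$. At this time,
\begin{align*}
-\frac{aY(t)}{T-t}&\leq CT^{-2}\|\nabla v(\theta T)\|_p^2
\leq CT^{-2/p}\bigl(\cK(T)+D(t)\bigr)^{2/p}\\
&\leq\tfrac14\bigl(\cK(T)+D(t)\bigr)+CT^{-2/(p-2)}.
\end{align*}
Insert this in \eqref{eq:diss1} and use $D(\theta T)\leq D(t)$.
\end{proof}

We next introduce the dyadic scales. Suppose $T\geq2$, and choose $N\geq1$ with $2^N\leq T<2^{N+1}$. For $0\leq j\leq N$, put
\begin{equation}\label{eq:scales}
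t_j=2^j,\qquad k=\frac{q(p-2)}2,\qquad A_j=t_j^{(p-1)/k}.
\end{equation}
The time $t_j$ will be matched with amplitude $A_j$ and gradient size $A_j^{q/2}$. Since $t_j^{2(p-1)/p}=A_j^{q(1-2/p)}$, H\"older's inequality on a measurable set $S\subset\Omega$ takes the form
\begin{equation}\label{eq:holder}
\int_S|g||h|\dd x\leq\bigl(t_j^{1-p}\|g\|_p^p\bigr)^{1/p}\bigl(t_j^{1-p}\|h\|_p^p\bigr)^{1/p}\bigl(A_j^q|S|\bigr)^{1-2/p}.
\end{equation}
Let $I_j=(t_j/2,2t_j)\cap(0,T)$ and
\begin{gather*}
D_j=\int_{I_j}\|\nabla u_t\|_p^p\dd t,\qquad e_j=D_j+(D_j/t_j)^{2/p},\\
L_j=\int_0^{\min\{2t_j,T\}}\|\nabla u_t\|_p\dd t,\qquad \cD=D(T)+D(T)^{2/p}.
\end{gather*}
Then
\begin{equation}\label{eq:sums}
\sum_j\bigl(e_j+t_j^{1-p}L_j^p\bigr)\leq C\cD .
\end{equation}
For the terms $e_j$, use that each time lies in at most two of the $I_j$. For the others, extend $g=\|\nabla u_t\|_p$ by zero beyond $T$. Then $t_j^{1-p}L_j^p\leq C\int_{2t_j}^{4t_j}(t^{-1}\int_0^tg)^p\dd t$, and Hardy's inequality applies.

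Fix $0\leq\rho\in C_c^\infty(1/2,1)$ with integral one, and define
\[
\rho_j(t)=t_j^{-1}\rho(t/t_j),\qquad U_j=\int\rho_j(t)u(t)\dd t .
\]
Thus $U_j-u_0\in X$ and $\|\nabla(U_j-u_0)\|_p\leq L_j$.

Let $i\in\{j,j+1\}$ with $i\leq N$, so that $\rho_i$ is supported in $I_j$. Suppose $\psi\in H^1(I_j;L^2(\Omega))\cap L^\infty(I_j;X)$ satisfies $|\psi_t|\leq C|u_t|$ and $t_j^{1-p}\|\nabla\psi\|_p^p\leq B$ on $I_j$. Integrating \eqref{eq:test} with the test function $\rho_i\psi$, and using the H\"older and Poincar\'e inequalities, we get
\begin{equation}\label{eq:basic}
\Bigl|\int\rho_i\langle J'(u),\psi\rangle\dd t\Bigr|
\leq C\Bigl(D_j^{1/p'}B^{1/p}+t_j^{-2/p}D_j^{1/p}B^{1/p}+t_j^{-2/p}D_j^{2/p}\Bigr).
\end{equation}
The three terms come from the damping, from $\rho_i'$, and from $\psi_t$, respectively. If $B\leq CD_j$, the right-hand side is at most $Ce_j$.

For real $\xi,\xi'$ and $\kappa\geq0$, define
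\[
\Theta_\kappa(\xi,\xi')=(|\xi|+|\xi'|)^{q-2}|\xi-\xi'|^2\,\mathbf 1_{\{|\xi-\xi'|>\kappa\}}.
\]
We will use the elementary inequalities
\begin{equation}\label{eq:elem}
|\xi-\xi'|^q\leq\Theta_0(\xi,\xi')\leq C(f(\xi)-f(\xi'))(\xi-\xi').
\end{equation}

\begin{lemma}[Large increments]\label{lem:osc}
Let $\delta\in(0,1)$ and $\kappa_j=\delta A_j$. Then
\begin{align}
\int\rho_j\int_\Omega\Theta_{\kappa_j}(u,U_j)\dd x\dd t&\leq C_\delta e_j,\qquad0\leq j\leq N,\label{eq:osc1}\\
\int_\Omega\Theta_{\kappa_j}(U_{j+1},U_j)\dd x&\leq C_\delta e_j,\qquad0\leq j<N.\label{eq:osc2}
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma(\xi)=|\xi|^k/(A_j^k+|\xi|^k)$ and $\chi(\xi)=\xi\gamma(\xi)$. Then $\chi\in C^1(\mathbb R)$ and $0\leq\chi'\leq(k+1)\gamma$. For $t,t'\in I_j$, put $z=u(t)-u(t')\in X$. By \eqref{eq:move},
\begin{equation}\label{eq:z}
t_j^{1-p}\|\nabla z\|_p^p\leq CD_j .
\end{equation}
We may therefore apply \eqref{eq:basic} to $\chi(z)$, once in the variable $t$ and once in the variable $t'$. Let $i\in\{j,j+1\}$, $i\leq N$, and $\mathrm d\pi=\rho_i(t)\rho_j(t')\dd x\dd t\dd t'$. Integrating in the remaining variable and subtracting, we obtain
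\begin{equation}\label{eq:two}
\int\bigl(f(u(t))-f(u(t'))\bigr)\chi(z)\dd\pi\leq(k+1)\int\gamma(z)|\nabla z|^2\dd\pi+Ce_j .
\end{equation}

For every $\eps>0$ we have, pointwise,
\begin{equation}\label{eq:point}
\gamma(z)|\nabla z|^2\leq\eps\gamma(z)|z|^q+\eps^{-(p-2)/2}t_j^{1-p}|\nabla z|^p .
\end{equation}
This is clear where $|\nabla z|^2\leq\eps|z|^q$. Elsewhere, \eqref{eq:scales} gives
\[
\gamma(z)\leq t_j^{1-p}|z|^{q(p-2)/2}\leq t_j^{1-p}\eps^{-(p-2)/2}|\nabla z|^{p-2}.
\]
Insert \eqref{eq:point} in \eqref{eq:two}. For small $\eps$, the first term is absorbed by means of \eqref{eq:elem}, and the second is controlled by \eqref{eq:z}. Hence $\int\gamma(z)\Theta_0(u(t),u(t'))\dd\pi\leq Ce_j$. Since $\gamma(z)\geq c_\delta$ for $|z|>\kappa_j/4$,
\begin{equation}\label{eq:osc0}
\int\Theta_{\kappa_j/4}(u(t),u(t'))\dd\pi\leq C_\delta e_j .
\end{equation}

For fixed $\xi$, the function
\[
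\xi'\mapsto|\xi|^{q-2}(|\xi-\xi'|-\kappa)_+^2+(|\xi-\xi'|-\kappa)_+^q
\]
is convex, and lies between $c\,\Theta_{2\kappa}(\xi,\xi')$ and $C\Theta_\kappa(\xi,\xi')$. By Jensen's inequality, we can thus move an average into either argument of the symmetric function $\Theta_\kappa$, at the cost of a constant factor and of doubling $\kappa$. Doing this once in \eqref{eq:osc0} with $i=j$ gives \eqref{eq:osc1}. Doing it twice with $i=j+1$ gives \eqref{eq:osc2}.
\end{proof}

We now keep only the large part of each increment. For $j<N$, let
\[
z_j=U_{j+1}-U_j,\qquad S_j=\{|z_j|>\kappa_j\},\qquad
\zeta_j=(|z_j|-\kappa_j)_+\operatorname{sgn}z_j\in X,
\]
and define
\[
W_j=U_0+\sum_{i<j}\zeta_i\quad(0\leq j\leq N),\qquad W=W_N\in u_0+X .
\]
The geometric growth of $A_j$ and \eqref{eq:osc2} give
\begin{equation}\label{eq:WU}
|W_j-U_j|\leq\sum_{i<j}\kappa_i\leq C\kappa_j,\qquad
A_j^q|S_j|+A_j\|\zeta_j\|_r^r\leq C_\delta\int_{S_j}|z_j|^q\dd x\leq C_\delta e_j .
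\end{equation}

\begin{lemma}[The corrected state]\label{lem:W}
We have
\[
\|\nabla(W-u_0)\|_2^2+T^{1-p}\|\nabla(W-u_0)\|_p^p\leq C_\delta\cD,\qquad
J(W)\leq E(0)+C_\delta\cD .
\]
\end{lemma}

\begin{proof}
Since $\nabla\zeta_j=\mathbf 1_{S_j}\nabla z_j$, we have $\|\nabla\zeta_j\|_p\leq\int_{I_j}\|\nabla u_t\|_p\dd t$. It follows that $t_j^{1-p}\|\nabla\zeta_j\|_p^p\leq CD_j$, and that $\zeta_j$, $W_j-u_0$, and $W_{j+1}-u_0$ have norm at most $3L_j$ in $X$. This and \eqref{eq:sums} prove the bound for $W-u_0$ in $X$. By \eqref{eq:holder},
\begin{align*}
\|\nabla(W_{j+1}-u_0)\|_2^2-\|\nabla(W_j-u_0)\|_2^2
&=\int_{S_j}\nabla\zeta_j\cdot\nabla(W_{j+1}+W_j-2u_0)\dd x\\
&\leq C\bigl(t_j^{1-p}L_j^p+A_j^q|S_j|\bigr).
\end{align*}
Also $\|\nabla(U_0-u_0)\|_2^2\leq CD(T)^{2/p}$. Summing, and using \eqref{eq:sums} and \eqref{eq:WU}, proves the bound in $H_0^1(\Omega)$.

The convexity of $\|\nabla\cdot\|_2^2$ and of $\|\cdot\|_q^q$ gives
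\begin{align*}
J(W_{j+1})-J(W_j)\leq{}&(\nabla W_{j+1},\nabla\zeta_j)-\int_\Omega f(W_j)\zeta_j\dd x\\
={}&\int\rho_j\langle J'(u),\zeta_j\rangle\dd t+(\nabla(W_{j+1}-U_j),\nabla\zeta_j)\\
&+\int\rho_j\int_{S_j}(f(u)-f(W_j))\zeta_j\dd x\dd t .
\end{align*}
The first term is at most $Ce_j$ by \eqref{eq:basic}. The second is at most $C(t_j^{1-p}L_j^p+A_j^q|S_j|)$ by \eqref{eq:holder}. For the third, let $M=\max\{|u-U_j|,|z_j|\}$. On $S_j$ we have $M>\kappa_j$, so $|W_j-U_j|\leq CM$ and
\[
|f(u)-f(W_j)||\zeta_j|\leq C(|U_j|+M)^{q-2}M^2
\leq C\bigl(\Theta_{\kappa_j}(u,U_j)+\Theta_{\kappa_j}(U_{j+1},U_j)\bigr).
\]
By Lemma~\ref{lem:osc}, the third term is at most $C_\delta e_j$. Summing gives $J(W)\leq J(U_0)+C_\delta\cD$.

Finally, by the convexity of $\|\cdot\|_q^q$,
\[
J(U_0)\leq J(u(t))+\langle J'(u(t)),U_0-u(t)\rangle+\tfrac12\|\nabla(U_0-u(t))\|_2^2 .
\]
Average against $\rho_0$. Using $J(u(t))\leq E(0)$, \eqref{eq:move}, and \eqref{eq:basic} with $\psi=U_0-u$, we obtain $J(U_0)\leq E(0)+Ce_0$.
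\end{proof}

\begin{lemma}[The corrected state is almost stationary]\label{lem:crit}
For every $\eps\in(0,1)$ there is $\delta=\delta(\eps,p,q,\Omega)\in(0,1)$ such that, for all $\phi\in X$,
\[
|\langle J'(W),\phi\rangle|\leq\eps\bigl(1+Q(W)+Q(\phi)+T^{1-p}\|\nabla\phi\|_p^p\bigr)+C_\eps\cD .
\]
\end{lemma}

\begin{proof}
Put $\cB=1+Q(\phi)+T^{1-p}\|\nabla\phi\|_p^p$. By Lemma~\ref{lem:atoms}, we can write $\phi=\sum_{j=0}^N\psi_j$, where $\psi_j\in X$ vanishes outside a set $O_j$, $|\psi_j|\leq2A_j$ for $j<N$, and
\begin{equation}\label{eq:atoms}
\sum_j\bigl(A_j^q|O_j|+t_j^{1-p}\|\nabla\psi_j\|_p^p\bigr)+\Bigl\|\sum_j|\psi_j|\Bigr\|_q^q\leq C\cB .
\end{equation}
We test with $\psi_j$ near time $t_j$, by means of the identity
\begin{equation}\label{eq:split}
\begin{aligned}
\langle J'(W),\phi\rangle={}&\sum_j\int\rho_j\langle J'(u),\psi_j\rangle\dd t
+(\nabla(W-u_0),\nabla\phi)\\
&+\sum_j(\nabla(u_0-U_j),\nabla\psi_j)
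+\sum_j\int\rho_j\int_\Omega(f(u)-f(W))\psi_j\dd x\dd t .
\end{aligned}
\end{equation}
Apply \eqref{eq:basic}, Lemma~\ref{lem:W}, and \eqref{eq:holder} to the first three terms, respectively, and use H\"older's inequality for sums. Since $\cB\geq1$, their absolute values add up to at most
\[
C\bigl(D(T)^{1/p'}+D(T)^{1/p}\bigr)\cB^{1/p}+C\cD+C_\delta(\cD\cB)^{1/2}+C\cD^{1/p}\cB^{1/p'}
\leq\eps\cB+C_{\eps,\delta}\cD .
\]

For the last term of \eqref{eq:split}, put
\[
g_j=|u-U_j|\mathbf 1_{\{|u-U_j|>\kappa_j\}},\qquad h_j=\sum_{j\leq i<N}|\zeta_i| .
\]
By \eqref{eq:WU}, $|u-W|\leq C\delta A_j+g_j+h_j$. Therefore
\[
|f(u)-f(W)|\leq\eps|W|^r+C_\eps\bigl(\delta^rA_j^r+g_j^r+h_j^r\bigr),
\]
with $C_\eps$ independent of $\delta$. From \eqref{eq:atoms} and \eqref{eq:osc1},
\begin{gather*}
\sum_j\int_\Omega|W|^r|\psi_j|\dd x\leq C(Q(W)+\cB),\qquad
\sum_jA_j^r\|\psi_j\|_1\leq\sum_j\bigl(A_j^q|O_j|+\|\psi_j\|_q^q\bigr)\leq C\cB,\\
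\sum_j\int\rho_j\int_\Omega g_j^r|\psi_j|\dd x\dd t\leq C_\delta\cD^{r/q}\cB^{1/q}.
\end{gather*}
Next, $h_N=0$ and
\[
A_j^{1/r}\|h_j\|_r\leq\sum_{j\leq i<N}(A_j/A_i)^{1/r}A_i^{1/r}\|\zeta_i\|_r .
\]
Young's inequality for convolution of sequences and \eqref{eq:WU} then give
\[
\sum_j\int_\Omega h_j^r|\psi_j|\dd x\leq2\sum_{j<N}A_j\|h_j\|_r^r\leq C\sum_{j<N}A_j\|\zeta_j\|_r^r\leq C_\delta\cD .
\]
Choose $\delta$ with $C_\eps\delta^r\leq\eps$, and apply Young's inequality to $\cD^{r/q}\cB^{1/q}$. We get $|\langle J'(W),\phi\rangle|\leq C\eps(Q(W)+\cB)+C_\eps\cD$. Replacing $\eps$ by $\eps/C$ completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:general} and \ref{thm:criterion}}

Let $T_0=2/\theta$. We first show that, under Assumption~\ref{ass}, every weak solution on $[0,T]$ with $T\geq T_0$ satisfies
\begin{equation}\label{eq:key}
\|\nabla u_0\|_2^2\leq C_0\bigl(1+E(0)_++Q(u_0-v_0)+T^{1-p}\|\nabla v_0\|_p^p\bigr)\quad\text{for all }v_0\in X,
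\end{equation}
where $C_0=C_0(p,q,\Omega)$.

Apply Lemmas~\ref{lem:W} and \ref{lem:crit} on $[0,\theta T]$, with
\[
\phi=W-\eta=(W-u_0)+v_0\in X .
\]
Then $Q(\phi)\leq C(Q(W)+Q(\eta))$ and $(\theta T)^{1-p}\|\nabla\phi\|_p^p\leq C\cK(T)+C_\eps\cD$. Estimating $\langle J'(W),\eta\rangle$ by \eqref{eq:young}, we obtain
\[
\frac{q-2}{2q}Q(W)\leq\frac{q+2}2J(W)-\langle J'(W),W\rangle
\leq C\eps Q(W)+C_\eps\bigl(1+E(0)_++\cK(T)+\cD\bigr).
\]
Fix $\eps$ so small that the term $C\eps Q(W)$ is absorbed. By Lemma~\ref{lem:diss},
\[
\cD\leq1+2D(\theta T)\leq C(1+E(0)_++\cK(T)).
\]
Since $\|\nabla u_0\|_2^2\leq2Q(W)+C\cD$, this proves \eqref{eq:key}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $u$ be global. In Lemma~\ref{lem:diss} and in \eqref{eq:key}, let $T\to\infty$ and then $v_0\to u_0$ in $V$. This gives $E(0)\geq0$ and $\|\nabla u_0\|_2^2\leq C_0(1+E(0))$. The equation is autonomous, so both inequalities hold at every time.

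It remains to bound the velocity, and it suffices to do so at $t=0$. Put $H=1+E(0)$, so that $D(t)\leq H$ for all $t$. Given $\tau>0$, choose $t\in(0,\tau)$ with $\|\nabla u_t(t)\|_p^p\leq H/\tau$. Since $E(t)\geq0$,
\[
\|u(t)\|_q^q\leq q\,\mathcal E(t)\leq C\bigl(H+(H/\tau)^{2/p}\bigr).
\]
By \eqref{eq:move}, $\|u(t)-u_0\|_q^q\leq C(\tau^{p-1}H)^{q/p}$. For $\tau=H^{(2-q)/((p-1)q+2)}$,
\[
(H/\tau)^{2/p}=(\tau^{p-1}H)^{q/p}=H^{2/(p-1+2/q)}.
\]
Hence $\|u_1\|_2^2\leq2E(0)+\frac2q\|u_0\|_q^q\leq CH^{2/\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose $u$ is global. If $E(0)\geq d$, then \eqref{eq:bound} gives
\[
\|\nabla u_0\|_2^2+\|u_1\|_2^\sigma\leq C(1+1/d)E(0).
\]
If $E(0)<d$, then $I(u_0)\geq0$ by Theorem~\ref{thm:known}(iii), so \eqref{eq:I} gives
\[
E(0)\geq\frac12\|u_1\|_2^2+\frac{q-2}{2q}\|\nabla u_0\|_2^2 .
\]
In both cases \eqref{eq:crit} fails if $c_*$ is small enough.

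Decrease $c_*$ so that $C_0(2+1/d)c_*\leq1/2$. Under the hypotheses of \eqref{eq:life}, we have $1\leq E(0)/d$, and \eqref{eq:key} gives
\[
\|\nabla u_0\|_2^2\leq2C_0T^{1-p}\|\nabla v_0\|_p^p\qquad\text{whenever }T_0\leq T<\Tmax .
\]
This proves \eqref{eq:life}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iff}}

Suppose $\Tmax<\infty$. If $E$ were bounded below, then \eqref{eq:move} would bound $u-u_0$ in $X$. Then $\mathcal E=E+\frac1q\|u\|_q^q$ would be bounded, contrary to Theorem~\ref{thm:known}(i). Thus $E(t)\to-\infty$. Since $-qE\leq\|u\|_q^q\leq C\|\nabla u\|_2^q$, we also have $\|\nabla u(t)\|_2\to\infty$. So (i) implies (ii) and (iv). Next, (ii) implies (iii) by \eqref{eq:I}, (iii) implies (i) by Theorem~\ref{thm:known}(iii), and (iv) implies (i) by Theorem~\ref{thm:general}.

Now let $u$ be global. It is bounded in $H_0^1(\Omega)$, and $E(t)$ decreases to a limit $E_\infty\geq0$. Fix $\eps\in(0,1)$. Given $\phi\in X$ with $\|\nabla\phi\|_2\leq1$, choose $T\geq2$ with $T^{1-p}\|\nabla\phi\|_p^p\leq1$. Apply Lemmas~\ref{lem:W} and \ref{lem:crit} to $u(t+\cdot)$ on $[0,T]$. Here
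\[
\cD\leq E(t)-E_\infty+(E(t)-E_\infty)^{2/p}.
\]
Hence, for all $t$ beyond a time that does not depend on $\phi$,
\[
\|\nabla(W-u(t))\|_2\leq\eps,\qquad|\langle J'(W),\phi\rangle|\leq C_u\eps .
\]
The map $J':H_0^1\to H^{-1}$ is Lipschitz on bounded sets, and $X$ is dense in $H_0^1(\Omega)$. It follows that $\|J'(u(t))\|_{H^{-1}}\to0$.

Choose $t'\in[t,t+1]$ with $\|\nabla u_t(t')\|_p^p\leq E(t)-E_\infty$. By \eqref{eq:move}, $u(t')-u(t)\to0$ in $H_0^1(\Omega)$, so
\[
\tfrac12\|u_t(t)\|_2^2=\tfrac12\|u_t(t')\|_2^2+E(t)-E(t')+J(u(t'))-J(u(t))\to0 .
\]
This proves \eqref{eq:PS} and shows that $J(u(t))\to E_\infty$.

If $q<6$, the map $f:H_0^1\to H^{-1}$ is compact. The identity $u=(-\Delta)^{-1}(f(u)+J'(u))$ then shows that every sequence of times tending to infinity has a subsequence along which $u$ converges in $H_0^1(\Omega)$. The limit is stationary and has energy $E_\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}

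In this subsection constants may depend on $u$. Take $v_0=0$, so that $v=u-u_0$, and put
\[
m=\alpha q,\qquad \beta=m-2\alpha-2=\frac{2-(3-p)q}{q-p}.
\]

\emph{Step 1: a lower bound.} By \eqref{eq:energy},
\begin{equation}\label{eq:Dv}
D(t)\leq E(0)+\tfrac1q\|u(t)\|_q^q\leq C(1+\|\nabla v(t)\|_p^q).
\end{equation}
Thus $\|\nabla v(t)\|_p\to\infty$ by Theorem~\ref{thm:iff}. Let $\bar t_n$ be the first time at which $\|\nabla v\|_p=2^n$. By \eqref{eq:move} and \eqref{eq:Dv},
\[
2^{np}\leq(T-\bar t_n)^{p-1}D(\bar t_{n+1})\leq C(T-\bar t_n)^{p-1}2^{nq}.
\]
Hence $(T-\bar t_n)^\alpha2^n\geq c$, and so
\begin{equation}\label{eq:lower}
\limsup_{t\uparrow T}\|\nabla w\|_p>0 .
\end{equation}

\emph{Step 2: a Lyapunov functional for $\beta\geq0$.} Let $T'<T$ and $s=T'-t$. Take $G$ from Lemma~\ref{lem:mono} on $[0,T']$ with $\lambda=q$, and set
\[
\widetilde G=G+\frac{\alpha(2\alpha+1)}2s^{m-2}\|v\|_2^2 .
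\]
Since $m>2$, this function is absolutely continuous and vanishes at $T'$. We have
\[
m+2\alpha=\alpha(q+2),\qquad(2\alpha+1)(m-2)=\alpha^2(q+2)+(\alpha+1)\beta .
\]
With these identities, completing the square in \eqref{eq:mono} gives
\begin{equation}\label{eq:lyap}
\widetilde G'=-\mathcal H-\alpha s^{m-1}\langle J'(u),u_0\rangle,
\end{equation}
where
\[
\mathcal H=s^m\mathcal M+\frac{\alpha s^{m-1}}2\Bigl((q+2)\Bigl\|u_t-\frac{\alpha v}s\Bigr\|_2^2
+(q-2)\|\nabla u\|_2^2+\frac{(\alpha+1)\beta}{s^2}\|v\|_2^2\Bigr)\geq0 .
\]
Since $s^{m-1}\|u\|_q^{q-1}=s^{\alpha-1}(s^\alpha\|u\|_q)^{q-1}$, Young's inequality gives
\begin{equation}\label{eq:err}
\alpha s^{m-1}|\langle J'(u),u_0\rangle|\leq\tfrac12\mathcal H+C\bigl(s^{\alpha-1}+s^{m+\alpha-1}\|u\|_q^q\bigr).
\end{equation}

As $\lambda$ ranges over $(p,q)$, the exponent $a\lambda$ in Lemma~\ref{lem:mono} ranges over $(m,\infty)$. Choose $\lambda$ with $a\lambda=m+\alpha$. This number exceeds $2q/(q-2)$ because $\beta\geq0$. Integrating \eqref{eq:mono2} therefore bounds $\int_0^{T'}s^{m+\alpha-1}\|u\|_q^q\dd t$ uniformly in $T'$. By \eqref{eq:lyap} and \eqref{eq:err}, $\int_0^{T'}\mathcal H\dd t$ is also bounded uniformly in $T'$.

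From now on $s=T-t$. By Fatou's lemma, both integrals are finite for $T'=T$. Identity \eqref{eq:lyap} holds on $[0,T)$ for this choice as well, and its right-hand side is integrable. Thus $\widetilde G(t)$ has a finite limit $\ell$ as $t\uparrow T$.

\emph{Step 3: proof of \textup{(i)}.} Regard $w=s^\alpha v$ as a function of $\tau=-\log s$, and put $\hat u=s^\alpha u=w+s^\alpha u_0$. Then $w_\tau+\alpha w=s^{\alpha+1}u_t$. Multiplying the equation by $s^{\alpha r}=s^{(\alpha+1)(p-1)}$ gives
\begin{equation}\label{eq:ss}
s^\beta\bigl(w_{\tau\tau}+(2\alpha+1)w_\tau+\alpha(\alpha+1)w\bigr)+\cA(w_\tau+\alpha w)-s^{\beta+2}\Delta\hat u=f(\hat u).
\end{equation}
In these variables,
\begin{equation}\label{eq:Gss}
\widetilde G=\frac{s^\beta}2\bigl(\|w_\tau\|_2^2+\alpha(\alpha+1)\|w\|_2^2\bigr)
+\frac{\alpha^{p-1}}p\|\nabla w\|_p^p+\frac{s^m}2\|\nabla u\|_2^2-\frac1q\|\hat u\|_q^q .
\end{equation}
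The integrability of $\mathcal H$ implies
\begin{equation}\label{eq:int}
\int^\infty\bigl(\|\nabla w_\tau\|_p^p+s^\beta\|w_\tau\|_2^2+s^m\|\nabla u\|_2^2\bigr)\dd\tau<\infty .
\end{equation}

The solutions of \eqref{eq:profile} are the critical points in $X$ of
\[
\Phi(\phi)=\frac{\alpha^{p-1}}p\|\nabla\phi\|_p^p+\frac b2\|\phi\|_2^2-\frac1q\|\phi\|_q^q .
\]
Let $\bar w=w(\tau_0)$. By \eqref{eq:int}, as $\tau_0\to\infty$,
\[
\sup_{[\tau_0,\tau_0+1]}\bigl(\|\nabla(w-\bar w)\|_p+\|\nabla(\hat u-\bar w)\|_2+|\alpha(\alpha+1)s^\beta-b|\bigr)
+\int_{\tau_0}^{\tau_0+1}\|\nabla w_\tau\|_p^p\dd\tau\to0 .
\]
Average \eqref{eq:ss} and \eqref{eq:Gss} against $\rho(\tau-\tau_0)$, integrating the term $w_{\tau\tau}$ by parts once. For the nonlinear terms, use
\[
\|\cA(\phi+\psi)-\cA\phi\|_{X^*}\leq C(\|\nabla\phi\|_p+\|\nabla\psi\|_p)^{p-2}\|\nabla\psi\|_p
\]
and its analogue for $f:L^q\to L^{q/r}$. We obtain, uniformly in $\phi\in X$,
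\begin{align*}
|\langle\Phi'(\bar w),\phi\rangle|&\leq o(1)\bigl((1+\|\nabla\bar w\|_p^{p-1})\|\nabla\phi\|_p+\|\bar w\|_q^{q-1}\|\phi\|_q\bigr),\\
|\Phi(\bar w)-\ell|&\leq o(1)\bigl(1+\|\nabla\bar w\|_p^p+\|\bar w\|_q^q\bigr).
\end{align*}
On the other hand, $2<p<q$ and $b\geq0$ imply
\begin{equation}\label{eq:coer}
\frac{p+q}2\Phi(\phi)-\langle\Phi'(\phi),\phi\rangle\geq c\bigl(\|\nabla\phi\|_p^p+\|\phi\|_q^q\bigr).
\end{equation}
Taking $\phi=\bar w$ shows that $w$ is bounded in $X$. Consequently $\Phi'(w(\tau))\to0$ in $X^*$ and $\Phi(w(\tau))\to\ell$.

The embedding $X\hookrightarrow L^q(\Omega)$ is compact, since $p>2$ and $q\leq6$. Also $\cA^{-1}:X^*\to X$ is continuous. The identity $\alpha^{p-1}\cA w=f(w)-bw+\Phi'(w)$ therefore shows that the orbit is relatively compact in $X$. Its limit points are critical points of $\Phi$ at level $\ell$. One of them is nonzero by \eqref{eq:lower}, so $\ell>0$ by \eqref{eq:coer}. Hence all of them are nonzero.

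It follows that $\|\nabla w\|_p$ and $\|\nabla\hat u\|_2$ stay between positive constants for large $\tau$. By \eqref{eq:Dv}, $s^mD(t)\leq C$. By \eqref{eq:int}, for large $\tau$,
\[
s^mD(t)\geq e^{-m}\int_{\tau-1}^\tau\|\nabla(w_\tau+\alpha w)(\tau')\|_p^p\dd\tau'\geq c .
\]
Since $E=E(0)-D$, part (i) follows.

\emph{Step 4: proof of \textup{(ii)}.} Apply \eqref{eq:move} on the intervals $[T-2^{-n}T,\,T-2^{-n-1}T]$ and sum. Since $m/p-1/p'=\alpha>0$, this shows that
\begin{equation}\label{eq:imp}
D=O(s^{-m})\ \Longrightarrow\ \|\nabla w\|_p=O(1),\qquad
D=o(s^{-m})\ \Longrightarrow\ \|\nabla w\|_p=o(1).
\end{equation}
Let $\beta<0$, and suppose that $w$ is bounded in $X$. Then $\|u_t\|_2^2\leq2E(0)+\frac2q\|u\|_q^q\leq Cs^{-m}$. Since $m/2<\alpha+1$, integration gives $\|v\|_2=o(s^{-\alpha})$. Thus $w\to0$ in $L^2(\Omega)$, and hence in $L^q(\Omega)$ by compactness. The first inequality in \eqref{eq:Dv} gives $D=o(s^{-m})$, and \eqref{eq:imp} contradicts \eqref{eq:lower}. So $w$ is unbounded in $X$. By \eqref{eq:imp}, $s^mD$ is unbounded too. \qed

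\appendix
\section{Auxiliary results}

Let $\mathsf M$ be the Hardy--Littlewood maximal operator, acting on functions extended by zero outside $\Omega$. We use the Lipschitz truncation theorem in the form given in \cite[Section~2]{DMS}. If $\Omega$ is a bounded Lipschitz domain, $\phi\in W_0^{1,1}(\Omega)$, and $A,\Lambda>0$, then there is a Lipschitz function $\phi_{A,\Lambda}$, vanishing on $\partial\Omega$, such that
\begin{equation}\label{eq:trunc}
\begin{gathered}
|\phi_{A,\Lambda}|\leq A,\qquad|\nabla\phi_{A,\Lambda}|\leq C_\Omega\Lambda,\\
\phi_{A,\Lambda}=\phi\quad\text{a.e. on }\{\mathsf M\phi\leq A\}\cap\{\mathsf M|\nabla\phi|\leq\Lambda\}.
\end{gathered}
\end{equation}

\begin{lemma}[Decomposition of a test function]\label{lem:atoms}
Let $N\geq1$, $2^N\leq T<2^{N+1}$, and let $t_j,A_j$ be given by \eqref{eq:scales}. Every $\phi\in X$ can be written as $\phi=\sum_{j=0}^N\psi_j$, where $\psi_j\in X$ vanishes a.e.\ outside a measurable set $O_j\subset\Omega$, $|\psi_j|\leq2A_j$ for $j<N$, and \eqref{eq:atoms} holds with $\cB=1+Q(\phi)+T^{1-p}\|\nabla\phi\|_p^p$.
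\end{lemma}

\begin{proof}
Let $g=\mathsf M\phi+(\mathsf M|\nabla\phi|)^{2/q}$. The maximal inequalities in $L^q$ and $L^2$ give $\|g\|_q^q\leq CQ(\phi)$. For $0\leq j<N$, let $\phi_j$ be the truncation \eqref{eq:trunc} with $A=A_j$ and $\Lambda=A_j^{q/2}$. Put $\phi_{-1}=0$, $\phi_N=\phi$, and
\[
\psi_j=\phi_j-\phi_{j-1},\qquad O_0=\Omega,\qquad O_j=\{x\in\Omega:g(x)>A_{j-1}\}\quad(j\geq1).
\]
Then $\psi_j$, and hence $\nabla\psi_j$, vanishes a.e.\ outside $O_j$. Since $(A_j)$ is an increasing geometric sequence with $A_0=1$,
\[
\sum_jA_j\mathbf 1_{O_j}\leq C(1+g),\qquad\sum_j|\psi_j|\leq|\phi|+2\sum_jA_j\mathbf 1_{O_j}.
\]
Taking $L^q$ norms bounds $\sum_jA_j^q|O_j|$ and the last term in \eqref{eq:atoms}. Finally, $t_j^{1-p}A_j^{pq/2}=A_j^q$. Thus $t_j^{1-p}\|\nabla\psi_j\|_p^p\leq CA_j^q|O_j|$ for $j<N$. For $j=N$ the same bound holds with the additional term $CT^{1-p}\|\nabla\phi\|_p^p$.
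\end{proof}

Proposition~\ref{prop:counter} has a parabolic counterpart in the work of Dickstein, Mizoguchi, Souplet, and Weissler \cite{DMSW}. Our proof follows the unstable mode of a ground state for a logarithmically long time, as in the instability argument of Guo and Strauss \cite{GuoStrauss}.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Since $q<6$, there is a bounded positive stationary solution $U$ with $J(U)=d$. The operator $L=-\Delta-rU^{r-1}$ satisfies $\langle LU,U\rangle<0$, so its first Dirichlet eigenvalue is $-\omega^2$ for some $\omega>0$. Let $\varphi>0$ be the eigenfunction with $\|\varphi\|_2=1$. Then $\varphi\in H^2\cap H_0^1\subset X$. With $\nu=\min\{2,r\}>1$, we have for small $z\in H_0^1(\Omega)$
\begin{equation}\label{eq:taylor}
\begin{gathered}
\|J'(U+z)-Lz\|_{H^{-1}}\leq C\|\nabla z\|_2^\nu,\\
J(U+z)=d+\tfrac12\langle Lz,z\rangle+O(\|\nabla z\|_2^{\nu+1}).
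\end{gathered}
\end{equation}
For small $\eps>0$, take
\[
u_0=(1+\eps^{3/2})U,\qquad u_1=-\eps\varphi .
\]
Then $E(0)=d+\eps^2/2+O(\eps^3)$ and $\frac{q-2}{2q}\|\nabla u_0\|_2^2=d(1+\eps^{3/2})^2$, so the required inequalities hold. We show that the solution enters the stable well.

Define $t_\eps$ by $\eps e^{\omega t_\eps}=\eps^{1/p}$. Fix $\omega_1>\omega$ so close to $\omega$ that
\[
\mu:=\nu-1-\frac1{p'}\Bigl(\frac{\nu\omega_1}\omega-1\Bigr)>0 .
\]
Then
\begin{equation}\label{eq:nl}
(\eps e^{\omega_1t})^\nu\leq\eps^{\mu}\,\eps e^{\omega t},\qquad0\leq t\leq t_\eps .
\end{equation}
Since $\omega_1>\omega$, we have $\langle Lz,z\rangle\geq c\|\nabla z\|_2^2-\omega_1^2\|z\|_2^2$. Put $z=u-U$. As long as $\|\nabla z\|_2$ is below a small constant, \eqref{eq:taylor} gives
\begin{equation}\label{eq:near}
\|z_t\|_2^2+c\|\nabla z\|_2^2\leq2(E(t)-d)+\omega_1^2\|z\|_2^2 .
\end{equation}
Using $E(t)-d\leq\eps^2$ and Gronwall's inequality, we find
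\begin{equation}\label{eq:gron}
\|z\|_2\leq C\eps^{3/2}e^{\omega_1t}+C\eps(e^{\omega_1t}-1),\qquad
\|z_t\|_2+\|\nabla z\|_2\leq C\eps e^{\omega_1t}.
\end{equation}
By \eqref{eq:nl}, these bounds are $o(1)$ on $[0,t_\eps]$ as $\eps\to0$. By continuity and Theorem~\ref{thm:known}(i), the solution exists on $[0,t_\eps]$ and satisfies \eqref{eq:near} and \eqref{eq:gron} there.

Let $t_*$ be the first time in $[0,t_\eps]$ at which $E=d-\eps^2$, with $t_*=t_\eps$ if there is none. Then $D(t_*)\leq2\eps^2$. The function $y=(z,\varphi)$ satisfies
\[
y''=\omega^2y+O\bigl(\|\nabla z\|_2^\nu+\|\nabla u_t\|_p^{p-1}\bigr),\qquad y(0)=O(\eps^{3/2}),\quad y'(0)=-\eps .
\]
Duhamel's formula, \eqref{eq:nl}, \eqref{eq:gron}, and H\"older's inequality give
\begin{equation}\label{eq:y}
y(t_*)=-\frac\eps\omega\sinh(\omega t_*)+O\bigl(\eps^{1/2}+t_\eps\eps^\mu+\eps^{1-2/p}\bigr)\eps e^{\omega t_*}.
\end{equation}
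If $t_*=t_\eps$, then $|y(t_*)|\geq c\eps^{1/p}$. But \eqref{eq:move} gives
\[
|y(t_*)|\leq C\eps^{3/2}+Ct_\eps^{1/p'}\eps^{2/p}=o(\eps^{1/p}).
\]
Therefore $t_*<t_\eps$ and $E(t_*)=d-\eps^2$. Now \eqref{eq:near} forces $\|z(t_*)\|_2\geq c\eps$, so $t_*\geq c$ by \eqref{eq:gron}. Hence $y(t_*)\leq-c\eps e^{\omega t_*}$ by \eqref{eq:y}. Using \eqref{eq:nl} again,
\begin{equation}\label{eq:sign}
\langle J'(u(t_*)),\varphi\rangle=-\omega^2y(t_*)+O(\|\nabla z(t_*)\|_2^\nu)>0 .
\end{equation}

At $\xi=0$, we have $\frac{\mathrm d^2}{\mathrm d\xi^2}J(U-\xi\varphi)=-\omega^2$ and $\frac{\mathrm d}{\mathrm d\xi}I(U-\xi\varphi)=\omega^2(U,\varphi)>0$. Also $J\in C^2(H_0^1(\Omega))$, and $u(t_*)\to U$ as $\eps\to0$. So there is $\xi_0>0$ such that, for all small $\eps$, the segment $\{u(t_*)-\xi\varphi:0\leq\xi\leq\xi_0\}$ has three properties: it avoids $0$, the functional $J$ is concave along it, and $I>0$ at $\xi=\xi_0$. By concavity and \eqref{eq:sign}, $J\leq J(u(t_*))<d$ on the segment. The segment therefore misses $\mathcal N$, and $I(u(t_*))>0$. Thus $u(t_*)\in\mathscr W_1$ and $E(t_*)<d$, and the solution is global by Theorem~\ref{thm:known}(ii).
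\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} E.~Acerbi and N.~Fusco, \emph{An approximation lemma for $W^{1,p}$ functions}, in Material Instabilities in Continuum Mechanics, Oxford Univ. Press, 1988, 1--5.
\bibitem{AR} A.~Ambrosetti and P.~H. Rabinowitz, \emph{Dual variational methods in critical point theory and applications}, J. Funct. Anal. \textbf{14} (1973), 349--381.
\bibitem{AM} C.~Antonini and F.~Merle, \emph{Optimal bounds on positive blow-up solutions for a semilinear wave equation}, Int. Math. Res. Not. (2001), 1141--1167.
\bibitem{Cazenave} T.~Cazenave, \emph{Uniform estimates for solutions of nonlinear Klein--Gordon equations}, J. Funct. Anal. \textbf{60} (1985), 36--55.
\bibitem{DMSW} F.~Dickstein, N.~Mizoguchi, P.~Souplet, and F.~Weissler, \emph{Transversality of stable and Nehari manifolds for a semilinear heat equation}, Calc. Var. Partial Differential Equations \textbf{42} (2011), 547--562.
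\bibitem{DMS} L.~Diening, J.~M\'alek, and M.~Steinhauer, \emph{On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications}, ESAIM Control Optim. Calc. Var. \textbf{14} (2008), 211--232.
\bibitem{GS} F.~Gazzola and M.~Squassina, \emph{Global solutions and finite time blow up for damped semilinear wave equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 185--207.
\bibitem{GK} Y.~Giga and R.~V. Kohn, \emph{Characterizing blowup using similarity variables}, Indiana Univ. Math. J. \textbf{36} (1987), 1--40.
\bibitem{GuoStrauss} Y.~Guo and W.~A. Strauss, \emph{Instability of periodic BGK equilibria}, Comm. Pure Appl. Math. \textbf{48} (1995), 861--894.
\bibitem{Kaabi} F.~Kaabi, \emph{Two-sided estimates of the blow-up time for a semilinear wave equation with fractional structural damping}, arXiv:2607.29379.
\bibitem{Levine} H.~A. Levine, \emph{Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$}, Trans. Amer. Math. Soc. \textbf{192} (1974), 1--21.
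\bibitem{LZ} M.~Liao and M.~Zhang, \emph{Finite-time blow-up for wave equations with nonlinear $p$-Laplacian damping}, arXiv:2610.33700.
\bibitem{MZ} F.~Merle and H.~Zaag, \emph{Determination of the blow-up rate for the semilinear wave equation}, Amer. J. Math. \textbf{125} (2003), 1147--1164.
\bibitem{PS} L.~E. Payne and D.~H. Sattinger, \emph{Saddle points and instability of nonlinear hyperbolic equations}, Israel J. Math. \textbf{22} (1975), 273--303.
\bibitem{Perrin} T.~Perrin, \emph{Uniform estimates for solutions of nonlinear focusing damped wave equations}, arXiv:2403.06541.
\bibitem{RTW} M.~A. Rammaha, D.~Toundykov, and Z.~Wilstein, \emph{Global existence and decay of energy for a nonlinear wave equation with $p$-Laplacian damping}, Discrete Contin. Dyn. Syst. \textbf{32} (2012), 4361--4390.
\bibitem{RW} M.~A. Rammaha and Z.~Wilstein, \emph{Hadamard well-posedness for wave equations with $p$-Laplacian damping and supercritical sources}, Adv. Differential Equations \textbf{17} (2012), 105--150.
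\end{thebibliography}

\end{document}
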